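\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$A_1$ majorants on general domains]{Unions of Lebesgue spaces and $A_1$ majorants on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B35, 46E30}

\begin{abstract}
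Knese, M$^{\text c}$Carthy and Moen proved that three classes of functions on a cube coincide: those with an $A_1$ majorant, those in $L^p$ for some $p>1$, and those in $L^{p_0}_w$ for some $w\in A_{p_0}$. They asked what happens on other domains. We determine all the domains in $\R^n$ on which their theorem holds, with no regularity assumed. The condition is geometric: chains of inscribed cubes, with boundedly many centers in each Whitney cube, must exhaust the domain faster than exponentially. Among convex domains only boxes with sides parallel to the axes qualify. We also settle the $A_\infty$ form of the problem, and we describe the weighted union on $\R^n$ by power weights.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The $A_p$ condition is tested one cube at a time, whereas membership in $L^p$ concerns a whole domain at once. This article is about the domains on which the first kind of information determines the second.

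Let $\Omega\subset\R^n$ be a domain, that is, a nonempty connected open set. Cubes are open and have sides parallel to the axes. A weight is an a.e.\ positive function in $L^1_{\rm loc}(\Omega)$. Put
$$M_\Omega f(x)=\sup_{x\in Q\subset\Omega}\frac1{|Q|}\int_Q|f|\,dy.$$
A weight $w$ is in $A_1(\Omega)$ if $M_\Omega w\le Cw$ a.e. It is in $A_p(\Omega)$, $1<p<\infty$, if
$$\sup_{Q\subset\Omega}\Big(\frac1{|Q|}\int_Qw\,dx\Big)\Big(\frac1{|Q|}\int_Qw^{1-p'}\,dx\Big)^{p-1}<\infty,$$
and $A_\infty(\Omega)$ is the union of these classes. We write $f\in\M^r_{A_p}(\Omega)$ if $|f|^r\le w$ for some $w\in A_p(\Omega)$, and we omit $r$ when $r=1$. Unions of $L^p$ spaces are taken over finite exponents.

The main theorem of Knese, M$^{\text c}$Carthy and Moen \cite[Theorem 1.3]{KMM} says that if $\Omega$ is a cube and $1<p_0<\infty$, then
\begin{equation}\label{eq:main}
\M_{A_1}(\Omega)=\bigcup_{p>1}L^p(\Omega)=\bigcup_{w\in A_{p_0}(\Omega)}L^{p_0}_w(\Omega).
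\end{equation}
They showed that \eqref{eq:main} fails on $\R^n$. In \cite[Section 6, Question 5]{KMM} they asked about general open sets, with the definitions above, and about the effect of requiring weights to be integrable. For \eqref{eq:main} this comes to two questions.

\begin{question}\label{q:domains}
On which domains does \eqref{eq:main} hold?
\end{question}

\begin{question}\label{q:integrable}
Does the answer change if only weights in $L^1(\Omega)$ are allowed?
\end{question}

We answer both. Suppose $\Omega\ne\R^n$. For $z\in\Omega$ let $Q_z$ be the largest cube centered at $z$ and contained in $\Omega$. Call a set $Z\subset\Omega$ \emph{thin} if the number of its points in a Whitney cube of $\Omega$ is bounded independently of the cube. Fix $z_0\in\Omega$ and define
\begin{equation}\label{eq:Vm}
V_0=Q_{z_0},\qquad V_{m+1}=V_m\cup\bigcup_{z\in Z\cap V_m}Q_z,\qquad h_Z(x)=\inf\{m:x\in V_m\}.
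\end{equation}
Thus $h_Z(x)$ is the length of the shortest chain of cubes from $Q_{z_0}$ to $x$ in which each new cube is centered at a point of $Z$ lying in the previous one.

\begin{definition}
The domain $\Omega$ is \emph{rapidly covered} if there is a thin set $Z$ such that
$$\int_\Omega e^{ah_Z}\,dx<\infty\quad\text{for every }a>0,$$
or equivalently, such that $|\Omega\setminus V_m|^{1/m}\to0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Omega\subsetneq\R^n$ be a domain and let $1<p_0<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\M_{A_1}(\Omega)=\bigcup_{p>1}L^p(\Omega)$.
\item $\bigcup_{p>1}L^p(\Omega)=\bigcup_{w\in A_{p_0}(\Omega)}L^{p_0}_w(\Omega)$.
\item $A_1(\Omega)\subset L^1(\Omega)$.
\item $A_\infty(\Omega)\subset L^1(\Omega)$.
\item $\Omega$ is rapidly covered.
\end{enumerate}
The equivalence persists if only weights in $L^1(\Omega)$ are allowed in (i) and (ii).
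\end{theorem}

In particular, each equality in \eqref{eq:main} implies the other, and neither $p_0$ nor $z_0$ matters. Disconnected open sets are treated in Remark \ref{rem:open}. The main work is the implication (iii) $\Rightarrow$ (v), in which a single covering of $\Omega$ has to be extracted from an assumption about weights. Theorems 1.4 and 1.6 of \cite{KMM} extend at the same time.

\begin{corollary}\label{cor:r}
If $\Omega$ is rapidly covered and $0<r<p_0<\infty$, then
$$\M^r_{A_1}(\Omega)=\M^r_{A_\infty}(\Omega)=\bigcup_{p>r}L^p(\Omega)=\bigcup_{w\in A_{p_0/r}(\Omega)}L^{p_0}_w(\Omega).$$
\end{corollary}

One might expect \eqref{eq:main} to hold on every bounded domain with a regular boundary. In fact it fails for the disk.

\begin{theorem}\label{thm:lip}
Let $n\ge2$. If \eqref{eq:main} holds on a bounded Lipschitz domain, then the normal is parallel to a coordinate axis at almost every boundary point. Hence \eqref{eq:main} fails on every bounded $C^1$ domain. It holds on a convex domain if and only if the domain is a product of bounded intervals.
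\end{theorem}

The direction of the normal does not decide the matter. For a nonempty compact set $K\subset[0,1]$, consider the planar staircase
$$\Omega_K=\bigcup_{t\in K}(t,t+2)\times(-t,2-t).$$

\begin{theorem}\label{thm:stair}
The equalities \eqref{eq:main} hold on $\Omega_K$ if and only if $K$ has upper box dimension zero.
\end{theorem}

So \eqref{eq:main} holds for $K=\{0\}\cup\{2^{-j}:j\ge1\}$ and fails for $K=\{0\}\cup\{1/j:j\ge1\}$. For the hexagon $\Omega_{[0,1]}$ the three classes in \eqref{eq:main} are all different, and the last one changes with $p_0$ (Example \ref{ex:hex}).

The $A_\infty$ form of the local theorem, \cite[Theorem 1.5]{KMM}, holds on many more domains. Let $k$ denote the quasihyperbolic distance in $\Omega$, which is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:infty}
Let $\Omega\subsetneq\R^n$ be a domain and let $0<p_0<\infty$. The following are equivalent.
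\begin{enumerate}[(i)]
\item $\bigcup_{r>0}\M^r_{A_1}(\Omega)=\bigcup_{p>0}L^p(\Omega)$.
\item $\bigcup_{p>0}L^p(\Omega)=\bigcup_{w\in A_\infty(\Omega)}L^{p_0}_w(\Omega)$.
\item $\int_\Omega e^{ak(x,z_0)}\,dx<\infty$ for some $a>0$.
\end{enumerate}
\end{theorem}

Smith and Stegenga \cite{SS} proved that condition (iii) characterizes H\"older domains, and that these are the domains on which $BMO$ functions are exponentially integrable; see also \cite{Buc,Got}. Theorem \ref{thm:infty} is a close relative of their result, which is also our model for Theorem \ref{thm:main}. The $BMO$ theory gives the integrability of some small power of a weight. For \eqref{eq:main} one needs the weight itself to be integrable, and Theorem \ref{thm:lip} shows that this is a very different requirement. A related problem is the extension of $A_p$ weights from a subset to the whole space, for which see \cite{KM} and its account of the work of Wolff and Holden.

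On $\R^n$, the union of the spaces $L^{p_0}_w$ was described through Banach function spaces in \cite[Theorem 1.15]{KMM}, and Chu \cite{Chu} did the same for $\M_{A_1}(\R^n)$. We add an elementary observation which restores the second equality of \eqref{eq:main} there. It also answers \cite[Section 6, Question 4]{KMM} on $\R^n$ for exponents greater than one.

\begin{theorem}\label{thm:global}
Let $v_a(x)=(1+|x|)^{-a}$. If $1<p_0<\infty$, then
$$\bigcup_{w\in A_{p_0}}L^{p_0}_w(\R^n)=\bigcup_{w\in A_{p_0}}L^{p_0,\infty}_w(\R^n)=\bigcup_{p>1}\ \bigcup_{0\le a<n}L^p_{v_a}(\R^n).$$
\end{theorem}

Section \ref{sec:prelim} collects facts about weights and the quasihyperbolic distance. Section \ref{sec:thin} relates thin sets to the integrability of weights and is the core of the paper. The results on domains are proved in Section \ref{sec:local}, and Theorem \ref{thm:global} is proved in Section \ref{sec:global}. Section \ref{sec:questions} lists some problems that remain.

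\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:global}, $\Omega$ is a proper subdomain of $\R^n$. We use the norm $|x|=\max_i|x_i|$ and write $Q(z,r)=\{x:|x-z|<r\}$ and $d(x)=\dist(x,\R^n\setminus\Omega)$. Then $Q_z=Q(z,d(z))$, and
\begin{equation}\label{eq:2d}
d(x)<2d(z)\qquad\text{for }x\in Q_z.
\end{equation}
We write $w(E)=\int_Ew\,dx$, and $M$ is the maximal operator on $\R^n$.

\begin{theorem}\label{thm:weights}
Let $1\le p<\infty$ and $w\in A_p(\Omega)$.
\begin{enumerate}[(i)]
\item If $p>1$, then $w^{1-p'}\in A_{p'}(\Omega)$. If $p=1$, then $w^{1-q}\in A_q(\Omega)$ for all $q>1$.
\item $w(Q)\le C(|Q|/|E|)^pw(E)$ whenever $E\subset Q\subset\Omega$ and $|E|>0$.
\item $w^s\in A_p(\Omega)$ for some $s>1$. If $p>1$, then $w\in A_q(\Omega)$ for some $q\in(1,p)$.
\item The minimum of two $A_p(\Omega)$ weights is in $A_p(\Omega)$, with a constant controlled by theirs.
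\end{enumerate}
\end{theorem}

These facts are classical; see \cite[Chapter 7]{Duo} or \cite[Chapter IV]{GR}. They hold on any open set, because each is an estimate on a cube $Q$ whose proof uses only subcubes of $Q$, with constants depending only on the exponents, the dimension and the $A_p$ constants. This includes the reverse H\"older inequality on cubes, from which (iii) follows.

We will use the algorithm of Rubio de Francia \cite{Rub}. For $B\ge1$ the function
\begin{equation}\label{eq:RdF}
Rf=\sum_{j=0}^\infty(2B)^{-j}M_\Omega^j|f|
\end{equation}
satisfies $|f|\le Rf$ and $M_\Omega(Rf)\le2B\,Rf$. The inclusions in \eqref{eq:main} that need no geometry now follow as in \cite{KMM}.

\begin{lemma}\label{lem:easy}
Suppose $|\Omega|<\infty$, $1<p,q<\infty$ and $f\in L^p(\Omega)$. Then $f$ has an integrable $A_1(\Omega)$ majorant, and $f\in L^q_w(\Omega)$ for some integrable $w\in A_q(\Omega)$.
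\end{lemma}

\begin{proof}
Let $B$ be the norm of $M_\Omega$ on $L^p(\Omega)$. Then $u=1+Rf$ is an integrable $A_1(\Omega)$ majorant. The weight $w=u^{1-q}\le1$ is in $A_q(\Omega)$, and $|f|^qw\le u$.
\end{proof}

The quasihyperbolic distance \cite{GP} is $k(x,y)=\inf_\gamma\int_\gamma ds/d$, where $\gamma$ runs over the rectifiable paths from $x$ to $y$ in $\Omega$. We measure length in the maximum norm; the Euclidean norm gives a comparable distance. For $\omega\in\{-1,1\}^n$, let $\Gamma_\omega$ be the closed orthant containing $\omega$.

\begin{lemma}\label{lem:qh}
Let $x,z\in\Omega$.
\begin{enumerate}[(i)]
\item $|x-z|\le(e^{k(x,z)}-1)d(z)$. In particular, $x\in Q_z$ if $k(x,z)<\log2$.
\item If $|x-z|\le(1-\eps)d(z)$ with $0<\eps\le1$, then $k(x,z)\le\log(1/\eps)$.
\item If $x\in Q(z,r)\subset\Omega$ and $d(x)\le2r$, then $k(x,z)\le1+\log(2r/d(x))$.
\item If $x\in Q_z$, $z-x\in\Gamma_\omega$ and $0<2\rho\le d(z)$, then $Q(x+\rho\omega,\rho)\subset Q_z$.
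\end{enumerate}
\end{lemma}

\begin{proof}
At arc length $t$ along a path from $z$ we have $d(z)-t\le d\le d(z)+t$. This gives (i) and (ii). For (iii), at the point $x+t(z-x)$, $0\le t\le1$, we have
$$d\ge\max(tr,d(x)-tr)\ge\max(tr,d(x)/2),$$
and we integrate along the segment. Part (iv) is checked one coordinate at a time.
\end{proof}

As Whitney cubes we take the family $\W$ of maximal half-open dyadic cubes $P$ with $10\ell(P)\le\inf_Pd$, where $\ell(P)$ is the side length. They partition $\Omega$, and
$$10\ell(P)\le d(x)\le22\ell(P)\qquad\text{for }x\in\overline P.$$
By Lemma \ref{lem:qh}, each $\overline P$ has $k$-diameter less than $1/8$, and a $k$-ball of radius $t$ meets at most $C(n,t)$ Whitney cubes. In particular, if $Z$ is thin, then the cubes $Q(z,d(z)/2)$, $z\in Z$, have bounded overlap.

\begin{lemma}\label{lem:two}
The functions $d^{-1/2}$ and $(e^{k(\cdot,z_0)}/d)^{1/4}$ belong to $A_1(\Omega)$.
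\end{lemma}

\begin{proof}
Let $x\in Q(z,r)\subset\Omega$ and $\eps(x)=1-|x-z|/r$. Then $\eps(x)d(z)\le d(x)\le2d(z)$. By Lemma \ref{lem:qh}(ii) and (iii), the latter applied to $Q_z$,
$$e^{k(x,z)}\le\min\big(1/\eps(x),\,2e\,d(z)/d(x)\big).$$
So either function $u$ satisfies $c\,u(z)\le u(x)\le\eps(x)^{-1/2}u(z)$ with an absolute constant $c>0$. The average of $\eps^{-1/2}$ over $Q(z,r)$ is finite and depends only on $n$.
\end{proof}

\begin{lemma}\label{lem:hk}
If $Z$ contains the centers of all Whitney cubes, then
$$h_Z(y)\le h_Z(x)+4k(x,y)+4\qquad\text{for all }x,y\in\Omega.$$
\end{lemma}

\begin{proof}
Let $h_Z(x)=m<\infty$, so that $x\in Q_z\subset V_m$ for some $z$. Put $\rho=d(x)/4$. By \eqref{eq:2d} and Lemma \ref{lem:qh}(iv), $Q(x',\rho)\subset Q_z$ for some $x'$ with $|x'-x|=\rho$. The center $c_0$ of the Whitney cube containing $x'$ satisfies $|c_0-x'|\le d(x')/20<\rho$. Hence $c_0\in Z\cap V_m$ and $k(x,c_0)<\log(4/3)+1/8<1/2$.

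Join $c_0$ to $y$ by $N\le4k(x,y)+3$ steps of $k$-length at most $1/4$. Let $c_i$ be the center of the Whitney cube containing the end of the $i$th step. Then $k(c_i,c_{i+1})<\log2$, so $c_{i+1}\in Q_{c_i}$. Since also $y\in Q_{c_N}$, we get $h_Z(y)\le m+N+1$.
\end{proof}

The following symbols recur below.

\begin{center}
\begin{tabular}{cl}
$d$, $k$ & distance to the complement, quasihyperbolic distance;\\
$Q_z$ & the cube $Q(z,d(z))$;\\
$\W$, $P_0$ & the Whitney cubes, the one containing $z_0$;\\
$y_P$ & the center of $P\in\W$;\\
$V_m$, $h_Z$ & the sets and the chain length in \eqref{eq:Vm}.
\end{tabular}
\end{center}

\section{Thin sets and the integrability of weights}\label{sec:thin}

Along the chains of a thin set, the mass of a weight grows at most exponentially.

\begin{theorem}\label{thm:growth}
If $Z$ is thin and $w\in A_\infty(\Omega)$, then $\int_\Omega we^{-ah_Z}\,dx<\infty$ for some $a>0$.
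\end{theorem}

\begin{proof}
Let $z\in Z\cap V_m$, so that $z\in Q_{z'}\subset V_m$ for some $z'$. By \eqref{eq:2d} and Lemma \ref{lem:qh}(iv), the set $V_m\cap Q(z,d(z)/2)$ contains a cube of radius $d(z)/4$. By Theorem \ref{thm:weights}(ii) and bounded overlap,
$$w(V_{m+1})\le w(V_m)+C\sum_{z\in Z\cap V_m}w\big(V_m\cap Q(z,d(z)/2)\big)\le C'w(V_m).$$
Since $w(V_0)<\infty$, any $a>\log C'$ will do.
\end{proof}

The rest of this section proves the following result in the opposite direction.

\begin{theorem}\label{thm:necessity}
If $A_1(\Omega)\subset L^1(\Omega)$, then $\Omega$ is rapidly covered.
\end{theorem}

We first cover $\Omega$ efficiently using many different thin sets. We then average these coverings into one measure, and finally we extract a single thin set from the measure.

\begin{definition}
A \emph{selection} is a subset of $\Omega$ with at most one point in each Whitney cube. The only \emph{cluster of order} $0$ is $Q_{z_0}$. A \emph{cluster of order} $m+1$ is a set $U\cup\bigcup_{z\in S}Q_z$, where $U$ is a cluster of order $m$ and $S\subset U$ is a selection. For $1<s<\infty$ put
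$$N_s(f)=\sup\Big\{\Big((2/3)^m\int_U|f|^s\,dx\Big)^{1/s}: m\ge0,\ U\text{ a cluster of order }m\Big\}.$$
\end{definition}

Let $U$ be a cluster of order $m$, and select a point of $U$ in every Whitney cube that meets $U$. Since $1/2+1/8<\log2$, the resulting cluster contains all $x$ with $k(x,U)<1/2$. Repeating this, we see that for every positive integer $t$,
\begin{equation}\label{eq:enlarge}
\{x:k(x,U)<t\}\text{ is contained in a cluster of order }m+2t.
\end{equation}
In particular every compact subset of $\Omega$ lies in a cluster.

The next estimate is in the spirit of the weighted inequality of Fefferman and Stein \cite{FS}. It is important that the factor $2/3$ does not depend on $s$.

\begin{lemma}\label{lem:max}
If $1<s<\infty$ and $f$ is bounded, then $N_s(M_\Omega f)\le C(n,s)N_s(f)$.
\end{lemma}

\begin{proof}
Assume that $f\ge0$ and $N_s(f)\le1$, and let $U$ be a cluster of order $m$. For $P\in\W$ set
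$$P^*=\bigcup_{z\in P}Q_z,\qquad a_P=\sup_{z\in P}\frac1{|Q_z|}\int_{Q_z}f\,dx.$$
By \eqref{eq:enlarge}, there is a cluster $U'$ of order $m+4$ containing $\{k(\cdot,U)<2\}$. Consider a cube $Q=Q(z,r)\subset\Omega$ that meets $U$. If $r\le d(z)/2$, then $Q$ has $k$-diameter at most $2\log2$, so $Q\subset U'$. Otherwise, let $P$ be the Whitney cube containing $z$. Then $Q\subset P^*$, and the average of $f$ on $Q$ is at most $2^na_P$. Since $M$ is bounded on $L^s(\R^n)$,
\begin{equation}\label{eq:split}
\begin{split}
\int_U(M_\Omega f)^s\,dx&\le\int M(f\chi_{U'})^s\,dx+2^{ns}\sum_{P}a_P^s\,|U\cap P^*|\\
&\le C(3/2)^m+C\sum_{P}a_P^s\,|U\cap P^*|.
\end{split}
\end{equation}

For $t=0,1,\dots$ let $\W_t=\{P\in\W:t\le k(y_P,U)<t+1\}$. We claim that
\begin{equation}\label{eq:star}
|U\cap P^*|\le Ce^{-t}|P|\qquad\text{for }P\in\W_t.
\end{equation}
Since $|P^*|\le C|P|$, we may assume $t\ge2$. Put $\eps=3e^{-t}<1$. If $z\in P$, $x'\in Q_z$ and $x=(1-\eps)x'+\eps y_P$, then
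$$|x-z|\le(1-\eps)d(z)+\eps d(z)/20\le(1-\eps/2)d(z).$$
Thus $x\in P^*$ and $k(x,y_P)\le\log(2/\eps)+1/8<t$, so $x\notin U$. Hence $P^*\setminus U$ contains a copy of $P^*$ scaled by $1-\eps$. It follows that $|U\cap P^*|\le n\eps|P^*|$, which proves \eqref{eq:star}.

Choose $z_P\in P$ so that the average of $f$ on $Q_{z_P}$ is at least $a_P/2$. The points $z_P$, $P\in\W_t$, form a selection contained in $\{k(\cdot,U)<t+2\}$. By \eqref{eq:enlarge}, their cubes $Q_{z_P}$ all lie in one cluster $U_t$ of order $m+2t+5$. As $P\subset Q_{z_P}$, we have $a_P\le2M(f\chi_{U_t})$ on $P$ for $P\in\W_t$. Therefore
$$\sum_{P\in\W_t}a_P^s|P|\le2^s\int M(f\chi_{U_t})^s\,dx\le C(3/2)^{m+2t}.$$
Combine this with \eqref{eq:split} and \eqref{eq:star}. The sum over $t$ converges because $9/4<e$.
\end{proof}

We now apply an exhaustion argument of the kind used in Nikishin's factorization theorem (see \cite[Chapter VI]{GR}).

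\begin{lemma}\label{lem:greedy}
Suppose $A_1(\Omega)\subset L^1(\Omega)$ and $1\le q<\infty$. There is a finite or infinite sequence of clusters $U_1,U_2,\dots$, of orders $m_1,m_2,\dots$, such that
$$g(x)=\inf\{j(3/2)^{m_j}:x\in U_j\}$$
belongs to $L^q(\Omega)$.
\end{lemma}

\begin{proof}
Since $1\in A_1(\Omega)$, we have $|\Omega|<\infty$. Let $\theta=1/(4q)$ and $s=1+\theta$. We claim that $\|f\|_{L^1(\Omega)}\le CN_s(f)$ for all bounded $f$. If not, there are bounded $f_i$ with $N_s(f_i)\le2^{-i}$ and $\|f_i\|_{L^1}\ge1$. Use \eqref{eq:RdF} with $B$ the constant in Lemma \ref{lem:max}. The sum $\sum_iRf_i$ has finite $N_s$ norm, so it is locally integrable. Then $1+\sum_iRf_i$ is a nonintegrable $A_1(\Omega)$ weight, contrary to the hypothesis.

Take $f=\chi_E$ in the claim. We obtain $c>0$ such that, for every $E\subset\Omega$ of positive measure, some cluster $U$ of some order $m$ satisfies
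$$(2/3)^m|E\cap U|\ge c|E|^{1+\theta}.$$
Let $E_1=\Omega$, let $U_j$ be such a cluster for $E_j$, and let $E_{j+1}=E_j\setminus U_j$. We stop if this set is null. With $b_j=|E_j|$ we have
$$(3/2)^{m_j}\le c^{-1}b_j^{-\theta},\qquad b_j-b_{j+1}\ge c\,b_j^{1+\theta}.$$
By convexity, $b_{j+1}^{-\theta}-b_j^{-\theta}\ge\theta b_j^{-1-\theta}(b_j-b_{j+1})\ge c\theta$, so $j\le Cb_j^{-\theta}$. Hence the $U_j$ cover almost all of $\Omega$, and $g\le Cb_j^{-2\theta}$ on $E_j\setminus E_{j+1}$. Finally,
\[
\int_\Omega g^q\,dx\le C\sum_j(b_j-b_{j+1})b_j^{-1/2}\le C\int_0^{|\Omega|}t^{-1/2}\,dt<\infty.\qedhere
\]
\end{proof}

To average the clusters, define the kernel
$$\kappa(x,z)=\Big(\log_2\frac{4d(z)}{d(x)}\Big)^{-2}\quad\text{if }x\in Q_z,\qquad \kappa(x,z)=0\quad\text{otherwise}.$$
By \eqref{eq:2d} the logarithm exceeds $1$. For a measure $\nu$ carried by a countable subset of $\Omega$, put
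$$\Phi_\nu(x)=\int\kappa(x,z)\,d\nu(z).$$

\begin{definition}
Let $\delta>0$. Such a measure $\nu$ is \emph{$\delta$-admissible} if $\nu(P)\le1$ for all $P\in\W$ and
\begin{equation}\label{eq:adm}
\nu(P)\le\delta\sum_{v\text{ a vertex of }P}\Phi_\nu(v)\qquad\text{for all }P\in\W\setminus\{P_0\}.
\end{equation}
\end{definition}

If the $\nu_j$ are $\delta$-admissible, $c_j\ge0$ and $\sum c_j\le1$, then $\sum c_j\nu_j$ is $\delta$-admissible. The sets
$$D_t(x)=\{z:x\in Q_z,\ 2^{t-1}d(x)<d(z)\le2^td(x)\},\qquad t=0,1,\dots,$$
partition $\{z:x\in Q_z\}$. A Whitney cube meeting $D_t(x)$ has side comparable to $2^td(x)$ and lies in $Q(x,2^{t+1}d(x))$. So there is $C_0=C_0(n)$ such that
\begin{equation}\label{eq:Dt}
D_t(x)\text{ meets at most }C_0\text{ Whitney cubes, and }\kappa(x,\cdot)\le(t+1)^{-2}\text{ on }D_t(x).
\end{equation}
In particular $\Phi_\nu\le2C_0$ for every $\delta$-admissible $\nu$.

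\begin{lemma}\label{lem:measure}
Suppose $A_1(\Omega)\subset L^1(\Omega)$ and $\delta>0$. There is a $\delta$-admissible measure $\nu$ such that $1/\Phi_\nu\in L^q(\Omega)$ for every $q<\infty$.
\end{lemma}

\begin{proof}
It suffices to find, for each positive integer $q$, a $\delta$-admissible $\nu_q$ with $1/\Phi_{\nu_q}\in L^q(\Omega)$, for then $\nu=\sum_q2^{-q}\nu_q$ works.

Fix $q$. Since $|\Omega|<\infty$, the function $d$ is bounded. Put $\psi=(d/\sup d)^{1/(4q)}$. Powers dominate logarithms, so there is $c_q>0$ such that
\begin{equation}\label{eq:psi}
\kappa(x,z)\psi(z)\ge c_q\psi(x)\qquad\text{whenever }x\in Q_z.
\end{equation}
Let $\beta=\min(1/2,\delta c_q/4)$.

A cluster $U$ of order $m$ is the union of the cubes $Q_z$ with $z$ in certain selections $S_0=\{z_0\},S_1,\dots,S_m$. For $i\ge1$, each point of $S_i$ lies in $Q_z$ for some $z\in S_l$ with $l<i$. Form a measure $\nu_U$ by placing mass $\beta^{i+1}\psi(z)$ at each $z\in S_i$ and summing over $i$. By \eqref{eq:psi},
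\begin{equation}\label{eq:lower}
\Phi_{\nu_U}(x)\ge c_q\beta^{l+1}\psi(x)\qquad\text{if }x\in Q_z\text{ and }z\in S_l.
\end{equation}

We check that $\nu_U$ is $\delta$-admissible. Clearly $\nu_U(P)\le\sum_i\beta^{i+1}\le1$. Suppose $P\ne P_0$ and $\nu_U(P)>0$, and let $i\ge1$ be the first index for which $S_i$ meets $P$. Then $P$ meets $Q_z$ for some $z\in S_l$ with $l<i$. By \eqref{eq:2d} the side of $Q_z$ is longer than that of $P$, so $Q_z$ contains a vertex $v$ of $P$. Since $\psi\le2\psi(v)$ on $P$, \eqref{eq:lower} gives
$$\nu_U(P)\le4\beta^{i+1}\psi(v)\le\frac{4\beta}{c_q}\Phi_{\nu_U}(v)\le\delta\,\Phi_{\nu_U}(v).$$

Now choose $b\ge2$ with $(3/2)^b\ge1/\beta$, and apply Lemma \ref{lem:greedy} with exponent $2bq$. The measure $\nu_q=\frac12\sum_jj^{-2}\nu_{U_j}$ is $\delta$-admissible, and $\Phi_{\nu_q}\ge c\,\psi g^{-b}$ by \eqref{eq:lower}. Therefore
$$\int_\Omega\Phi_{\nu_q}^{-q}\,dx\le C\Big(\int_\Omega g^{2bq}\,dx\Big)^{1/2}\Big(\int_\Omega d^{-1/2}\,dx\Big)^{1/2}.$$
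The last integral is finite by Lemma \ref{lem:two} and the hypothesis.
\end{proof}

The measure $\nu$ may charge infinitely many points of one Whitney cube. To reduce these to a bounded number we use a weak form of the $\eps$-net theorem of Haussler and Welzl \cite{HW}. For cubes it has a short proof.

\begin{lemma}\label{lem:net}
Let $\mu$ be a probability measure on a countable family of cubes, and let $0<\eps<1$. The set of $x\in\R^n$ with $\mu\{Q:x\in Q\}>\eps$ can be covered by at most $(4n/\eps+1)^n$ cubes of positive $\mu$-measure.
\end{lemma}

\begin{proof}
On the $i$th axis, place mass $\mu(\{Q\})$ at both endpoints of the $i$th side of each cube $Q$. The total mass is $2$. Taking quantiles, choose at most $2n/\eps$ points so that each complementary open interval has mass at most $\eps/n$. These points and intervals partition the axis. Their products partition $\R^n$ into at most $(4n/\eps+1)^n$ cells.

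If a cube meets a cell without containing it, then for some $i$ the $i$th factor of the cell is an open interval containing an endpoint of the $i$th side of the cube. For a given cell, such cubes have total measure at most $\eps$. So every cell that meets the set in question is contained in a cube of positive measure.
\end{proof}

The last step is reminiscent of the heavy path decomposition of a tree \cite{ST}. We keep only the cubes needed to follow a fixed share of the mass, and we pay for new cubes only when the mass has been halved.

\begin{lemma}\label{lem:round}
Let $\delta=2^{-2n-3}/C_0$ and let $\nu$ be $\delta$-admissible. There is a thin set $Z$ such that
$$h_Z(x)\le50+50\log_2\frac{2C_0}{\Phi_\nu(x)}\qquad\text{whenever }\Phi_\nu(x)>0.$$
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\nu$ and $\eps=2^{-n-6}$.

\emph{Construction of $Z$.} Let $y$ be the center of a Whitney cube, with $\Phi(y)>0$. Apply Lemma \ref{lem:net} to the measure that gives $Q_z$ the mass $\kappa(y,z)\nu(\{z\})/\Phi(y)$. We obtain boundedly many cubes $Q_z$, all containing $y$. For each of them put $r=\min(d(z),2d(y))$ and choose, one coordinate at a time, a point $z'$ with
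$$Q_z\cap Q(y,2d(y))\subset Q(z',r)\subset Q_z.$$
Then $Q(z',r)\subset Q_{z'}$, and $k(y,z')\le1+\log4<3$ by Lemma \ref{lem:qh}(iii). Let $Z$ consist of all these points $z'$, for all $y$, together with all the Whitney centers. This set is thin. By Lemma \ref{lem:hk}, for a Whitney center $y$ and any $x\in\Omega$,
\begin{equation}\label{eq:jump}
|x-y|<2d(y)\ \text{ and }\ \int_{\{z:\,x\in Q_z\}}\kappa(y,z)\,d\nu(z)>\eps\Phi(y)
\ \Longrightarrow\ h_Z(x)\le h_Z(y)+17.
\end{equation}

\emph{Reduction to one step.} Fix $x$ with $\phi=\Phi(x)>0$. Call $x'\in\Omega$ \emph{favorable} if $x'=z_0$ or $\Phi(x')\ge2\phi$. We will find a favorable $x'$ with
\begin{equation}\label{eq:descent}
h_Z(x)\le h_Z(x')+50.
\end{equation}
This suffices. Indeed, since $\Phi\le2C_0$, repeating the step leads to $z_0$ after at most $1+\log_2(2C_0/\phi)$ steps, and $h_Z(z_0)=0$.

\emph{A ray from $x$.} Let $d\mu=\kappa(x,\cdot)\,d\nu$, a measure of total mass $\phi$. Choose $\omega\in\{-1,1\}^n$ so that
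$$T=\{z:x\in Q_z,\ z-x\in\Gamma_\omega\}$$
has $\mu(T)\ge2^{-n}\phi$, and put $T_t=T\cap D_t(x)$. Let $\tau$ be the least integer such that $T_0\cup\dots\cup T_\tau$ carries at least half of $\mu(T)$, and put $T'=\bigcup_{t\ge\tau}T_t$. Then
\begin{equation}\label{eq:median}
\sum_{t=0}^\tau\mu(T_t)\ge2^{-n-1}\phi,\qquad \mu(T')\ge2^{-n-1}\phi.
\end{equation}
For $0\le t\le\tau$ let $\rho_t=2^{t-2}d(x)$ and $\xi_t=x+\rho_t\omega$. By Lemma \ref{lem:qh}(iv),
\begin{equation}\label{eq:ray}
Q(\xi_t,\rho_t)\subset Q_z\qquad\text{for }z\in T_u,\ u\ge t.
\end{equation}
As $T'$ is nonempty, $\rho_t\le d(\xi_t)\le d(x)+\rho_t\le5\rho_t$. Lemma \ref{lem:qh}(ii) and (iii) now give
$$k(x,\xi_0)<1,\qquad k(\xi_{t-1},\xi_t)<1,\qquad k(\xi_t,z)\le1+\log8<4\quad\text{for }z\in T_t.$$

\emph{The ray passes near a favorable point.} Call an index $t\in\{0,\dots,\tau\}$ \emph{good} if some favorable point is within $k$-distance $5$ of $\xi_t$. Suppose $t$ is not good, and let $P\in\W$ meet $T_t$. Then $\overline P$ contains no favorable point. Thus $P\ne P_0$, and $\nu(P)\le2^{n+1}\delta\phi$ by \eqref{eq:adm}. By \eqref{eq:Dt},
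$$\mu(T_t)\le2^{n+1}C_0\delta\phi\,(t+1)^{-2}=2^{-n-2}\phi\,(t+1)^{-2}.$$
Since $\sum_{t\ge0}(t+1)^{-2}<2$, the first inequality in \eqref{eq:median} shows that some index is good.

\emph{From that point to $x$.} Let $t$ be the first good index, and let $x'$ be favorable with $k(x',\xi_t)\le5$. If $t=0$, then $k(x,x')<6$, and \eqref{eq:descent} follows from Lemma \ref{lem:hk}.

Suppose $t\ge1$. Put $\rho=\rho_{t-1}$, and let $y$ be the center of the Whitney cube containing $\xi_{t-1}$. Since $t-1$ is not good, $\Phi(y)<2\phi$. Also $|y-\xi_{t-1}|\le d(\xi_{t-1})/20\le\rho/4$, and so
$$d(y)\ge3\rho/4>d(x)/8,\qquad |x-y|\le5\rho/4<2d(y).$$
For $z\in T'$ we have $y\in Q_z$ by \eqref{eq:ray}, and
$$\log_2\frac{4d(z)}{d(y)}\le3+\log_2\frac{4d(z)}{d(x)}\le4\log_2\frac{4d(z)}{d(x)}.$$
Thus $\kappa(y,z)\ge\kappa(x,z)/16$ on $T'$. By the second inequality in \eqref{eq:median},
$$\int_{T'}\kappa(y,z)\,d\nu(z)\ge2^{-n-5}\phi>\eps\Phi(y).$$
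Hence $h_Z(x)\le h_Z(y)+17$ by \eqref{eq:jump}. Finally $k(y,x')<7$, so $h_Z(y)\le h_Z(x')+32$ by Lemma \ref{lem:hk}. This proves \eqref{eq:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
Take $\delta$ as in Lemma \ref{lem:round}, then $\nu$ from Lemma \ref{lem:measure}, and then $Z$ from Lemma \ref{lem:round}. For every $a>0$, the function $e^{ah_Z}$ is bounded a.e.\ by a constant times a power of $1/\Phi_\nu$. It is therefore integrable.
\end{proof}

\section{The local case}\label{sec:local}

We first dispose of sets of infinite measure.

\begin{lemma}\label{lem:finite}
Each of the equalities (i) and (ii) in Theorems \ref{thm:main} and \ref{thm:infty} implies that $|\Omega|<\infty$. The same is true if only integrable weights are allowed.
\end{lemma}

\begin{proof}
The classes defined by weights are closed under addition. For majorants this is because a sum of $A_1$ weights is an $A_1$ weight. For weighted spaces it follows from Theorem \ref{thm:weights}(iv). If $|\Omega|=\infty$, choose $f\in L^2\setminus L^3$ supported on a set of finite measure, and a bounded $g\in L^4\setminus L^3$. Then $|f|+|g|$ lies in no $L^p(\Omega)$, so the unweighted unions are not closed under addition.
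\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:necessity} is the implication (iii) $\Rightarrow$ (v). The arguments below apply whether or not the weights in (i) and (ii) are required to be integrable.
\begin{itemize}
\item (v) $\Rightarrow$ (iv): Let $w\in A_\infty(\Omega)$ and choose $s>1$ with $w^s\in A_\infty(\Omega)$. Take $Z$ from (v), and take $a$ from Theorem \ref{thm:growth} applied to $w^s$. Then
$$\int_\Omega w\,dx\le\Big(\int_\Omega w^se^{-ah_Z}\,dx\Big)^{1/s}\Big(\int_\Omega e^{ah_Z/(s-1)}\,dx\Big)^{1/s'}<\infty.$$

\item (iv) $\Rightarrow$ (i) and (ii): We have $|\Omega|<\infty$, so Lemma \ref{lem:easy} gives one inclusion in each equality. By (iv) and Theorem \ref{thm:weights}(iii), every $A_\infty(\Omega)$ weight is in $L^s(\Omega)$ for some $s>1$. Hence
\begin{equation}\label{eq:Minfty}
\M_{A_1}(\Omega)\subset\M_{A_\infty}(\Omega)\subset\bigcup_{p>1}L^p(\Omega).
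\end{equation}
If $f\in L^{p_0}_w(\Omega)$ with $w\in A_{p_0}(\Omega)$, choose $q\in(1,p_0)$ with $w\in A_q(\Omega)$. The weight $w^{1-q'}$ is integrable by (iv), so
$$\int_\Omega|f|^{p_0/q}\,dx\le\Big(\int_\Omega|f|^{p_0}w\,dx\Big)^{1/q}\Big(\int_\Omega w^{1-q'}\,dx\Big)^{1/q'}<\infty.$$

\item (i) $\Rightarrow$ (iii): We know that $|\Omega|<\infty$ and that every integrable $A_1(\Omega)$ weight lies in $L^p(\Omega)$ for some $p>1$. Suppose $w\in A_1(\Omega)\setminus L^1(\Omega)$, and put
$$w_\lambda=\frac{\min(w,\lambda)}{\|\min(w,\lambda)\|_{L^1(\Omega)}}.$$
These weights have bounded $A_1$ constants and integral one, and they tend to zero a.e.\ as $\lambda\to\infty$. So they are not uniformly integrable, and hence are unbounded in $L^p(\Omega)$ for each $p>1$. Choose $\lambda_j$ with $\|w_{\lambda_j}\|_{L^{1+1/j}}\ge4^j$. Then $u=\sum_j2^{-j}w_{\lambda_j}$ is an integrable $A_1(\Omega)$ weight with $\|u\|_{L^{1+1/j}}\ge2^j$ for all $j$. It lies in no $L^p(\Omega)$ with $p>1$, which is a contradiction.

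\item (ii) $\Rightarrow$ (iii): Again $|\Omega|<\infty$. Let $u\in A_1(\Omega)$. The weight $w=(1+u)^{1-p_0}$ is integrable and belongs to $A_{p_0}(\Omega)$, so $L^{p_0}_w(\Omega)\subset L^1(\Omega)$ by (ii). By the converse of H\"older's inequality, $w^{1-p_0'}=1+u$ is integrable.\qedhere
\end{itemize}
\end{proof}

Corollary \ref{cor:r} follows by applying \eqref{eq:Minfty} and Theorem \ref{thm:main}, with exponent $p_0/r$, to $|f|^r$.

\begin{remark}\label{rem:open}
A disconnected open set satisfies \eqref{eq:main} if and only if it has finitely many components and each is rapidly covered. If there are infinitely many components, a locally constant weight with sufficiently large values is in $A_1$ but in no $L^p$. If there are finitely many, \eqref{eq:main} passes to each component on extending functions by $0$ and weights by $1$. It passes back from the components because they have finite measure.
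\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\Omega$ be a bounded Lipschitz domain. For $x\in\Omega$, let $d_i(x)$ be the distance from $x$ to $\R^n\setminus\Omega$ along the line through $x$ parallel to the $i$th axis. For $i\ne j$ and a positive integer $L$, consider the closed set
$$F_{ijL}=\{\xi\in\partial\Omega:\max(d_i(x),d_j(x))\le L|x-\xi|\text{ for all }x\in\Omega\}.$$
Suppose that $\partial\Omega$ has a tangent plane at $\xi$, and that the normal has nonzero $i$th and $j$th components. Then $\xi\in F_{ijL}$ for large $L$. Indeed, for $x$ near $\xi$ the inequality holds because both axes are transversal to the tangent plane, and for the other $x$ it holds because $\Omega$ is bounded.

So if the normal is not a.e.\ parallel to an axis, some $F=F_{ijL}$ has positive surface measure. Put $w=1/\dist(\cdot,F)$. In a Lipschitz chart, $w$ has infinite integral along each vertical segment ending on $F$, so $w\notin L^1(\Omega)$ by Fubini's theorem.

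On the other hand, $w\in A_1(\Omega)$. Let $Q\subset\Omega$ have side $\ell$. If $\dist(Q,F)\ge\ell$, then $w$ varies on $Q$ by at most a factor $2$. Otherwise
$$\frac1{2\ell}\le w\le L(d_id_j)^{-1/2}\quad\text{on }Q.$$
Since $d_i(x)$ is at least the distance from $x_i$ to the endpoints of the $i$th side of $Q$, and likewise for $j$, the average of $w$ on $Q$ is at most $8L/\ell$. Thus condition (iii) of Theorem \ref{thm:main} fails, which proves the first assertion.

The normal of a bounded $C^1$ domain is continuous and takes every direction, which gives the second. A convex domain satisfying \eqref{eq:main} has finite measure, so it is bounded and Lipschitz. Its closure is the intersection of the tangent half-spaces at any dense set of points of differentiability of the boundary. It is therefore a product of intervals. Conversely, a product of bounded open intervals is a finite union of cubes, so its $A_1$ weights are integrable.
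\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
Write $S_t=(t,t+2)\times(-t,2-t)$. All these squares contain $S=(1,2)\times(0,1)$. Let $\lambda(x)=x_1+x_2$, which is positive on $\Omega_K$. If a square $Q\subset\Omega_K$ has lower left corner $a$ and side $\ell$, then
$$\lambda(a+\ell u)\ge\tfrac12(u_1+u_2)\sup_Q\lambda\qquad\text{for }u\in(0,1)^2.$$
It follows that
\begin{equation}\label{eq:lambda}
\lambda^{-\alpha}\in A_1(\Omega_K)\qquad\text{for }0\le\alpha<2.
\end{equation}
For $0<\eps\le1$, let $K_\eps$ be a maximal $\eps$-separated subset of $K$, and let $N(\eps)$ be its cardinality. The upper box dimension of $K$ is zero exactly when $N(\eps)=O(\eps^{-\eta})$ for every $\eta>0$.

The corner squares $R_t=(t,t+\eps)\times(-t,\eps-t)$, $t\in K_\eps$, are disjoint, and $\lambda<2\eps$ on them. Hence
$$\int_{\Omega_K}\lambda^{-\alpha}\,dx\ge\tfrac14N(\eps)\eps^{2-\alpha}.$$
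If \eqref{eq:main} holds, the integral is finite for all $\alpha<2$, so the dimension is zero.

Conversely, suppose that the dimension is zero. Let $w\in A_1(\Omega_K)$ and choose $s>1$ with $w^s\in A_1(\Omega_K)$. Then $\int_{S_t}w^s\le C\int_Sw^s$ for all $t\in K$. Put $G_j=\bigcup\{S_t:t\in K_{2^{-j}}\}$. Every point of $\Omega_K$ is within $2^{-j}$ of $G_j$, so $|\Omega_K\setminus G_j|\le C2^{-j}N(2^{-j})$. By H\"older's inequality,
$$w(G_{j+1}\setminus G_j)\le CN(2^{-j-1})^{1/s}\big(2^{-j}N(2^{-j})\big)^{1/s'}.$$
This is summable and $w(G_0)<\infty$, so $w\in L^1(\Omega_K)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:hex}
Let $\Omega=\Omega_{[0,1]}$ and $f=\lambda^{-\beta}$ with $\beta>0$. Then $f\in\bigcup_{p>1}L^p(\Omega)$ exactly when $\beta<1$. Also $f\in\M_{A_1}(\Omega)$ exactly when $\beta<2$, by \eqref{eq:lambda} and because $\lambda^{-2}\notin L^1(S_0)$. We claim that for $1<p<\infty$,
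$$f\in\bigcup_{w\in A_p(\Omega)}L^p_w(\Omega)\quad\Longleftrightarrow\quad\beta<2-\frac1p.$$
If $\beta<2-1/p$, take $w=\lambda^{\alpha(p-1)}$ with $\alpha<2$ close to $2$. In the other direction, every $w\in A_p(\Omega)$ satisfies $w(R_t)\ge c\,\eps^{2p}w(S)$, by Theorem \ref{thm:weights}(ii) applied in $S_t$. Summing over $t\in K_\eps$ gives
$$\int_{\{\lambda<2\eps\}}f^pw\,dx\ge c'\eps^{2p-1-\beta p}.$$
If $f\in L^p_w(\Omega)$, the left side tends to zero with $\eps$, and so $\beta<2-1/p$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
Assume (iii), so that $|\Omega|<\infty$. If $f\in L^p(\Omega)$, choose $0<r<\min(p,p_0)$ and apply Lemma \ref{lem:easy} to $|f|^r$ with $q=p_0/r$. This shows that $f\in\M^r_{A_1}(\Omega)$ and that $f\in L^{p_0}_w(\Omega)$ for some $w\in A_\infty(\Omega)$.

For the reverse inclusions, let $Z$ be the set of Whitney centers. Then $h_Z\le4k(\cdot,z_0)+4$ by Lemma \ref{lem:hk}. By Theorem \ref{thm:growth}, every $A_\infty(\Omega)$ weight is an integrable function times a power of $e^{k(\cdot,z_0)}$. The class $\bigcup_{p>0}L^p(\Omega)$ is closed under products and positive powers, so it contains $A_\infty(\Omega)$. This gives (i). If $w\in A_\infty(\Omega)$, then a negative power of $w$ is also in $A_\infty(\Omega)$, so $w^{-1/p_0}$ belongs to the same class. Writing $f=(fw^{1/p_0})w^{-1/p_0}$ gives (ii).

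Now assume (i) or (ii). By Lemma \ref{lem:finite}, $|\Omega|<\infty$, and so $d$ is bounded. Let $u=(e^{k(\cdot,z_0)}/d)^{1/4}$, which is in $A_1(\Omega)$ by Lemma \ref{lem:two}. Some positive power of $u$ is integrable. Under (i) this is immediate. Under (ii) it holds because $1/u\in A_2(\Omega)$ and $u^{1/p_0}\in L^{p_0}_{1/u}(\Omega)$. Since $d$ is bounded, (iii) follows.
\end{proof}

\section{The global case}\label{sec:global}

We use the result of \cite[Corollary 1.14]{KMM} that the set $\bigcup_{w\in A_p}L^p_w(\R^n)$ is the same for all $1<p<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The first union is contained in the second. The third is contained in the first by the result just quoted, since $v_a\in A_1(\R^n)$ for $0\le a<n$.

Let $f\in L^{p_0,\infty}_w(\R^n)$ with $w\in A_{p_0}(\R^n)$. Choose $q\in(1,p_0)$ with $w\in A_q(\R^n)$, and then $p>1$ with $pq<p_0$. By the $A_q$ condition and Kolmogorov's inequality, every cube $Q$ satisfies
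$$\frac1{|Q|}\int_Q|f|^p\,dx\le C\Big(\frac1{w(Q)}\int_Q|f|^{pq}w\,dx\Big)^{1/q}\le C\|f\|_{L^{p_0,\infty}_w}^p\,w(Q)^{-p/p_0}.$$
The reverse H\"older inequality gives $\eta>0$ such that $w(Q(0,t))\ge ct^{\eta}$ for $t\ge1$. Hence
$$\int_{Q(0,t)}|f|^p\,dx\le Ct^{n-\eta p/p_0},\qquad t\ge1.$$
Summing over dyadic values of $t$ shows that $f\in L^p_{v_a}(\R^n)$ for every $a>n-\eta p/p_0$.
\end{proof}

\section{Questions}\label{sec:questions}

The following problems are not settled here.

\begin{enumerate}[{\bf 1.}]
\item Theorem \ref{thm:main} decides when either outer class in \eqref{eq:main} equals the middle one. On which domains are the two outer classes equal to each other?

\item On a H\"older domain, every $A_1(\Omega)$ weight has an integrable positive power. Can the supremum of the exponents $r$ with $A_1(\Omega)\subset L^r(\Omega)$ be computed from chains of cubes?

\item The proofs of Lemmas \ref{lem:measure}, \ref{lem:net} and \ref{lem:round} use the product structure of cubes. Does Theorem \ref{thm:main} remain true when cubes are replaced by the balls of an arbitrary norm?
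\end{enumerate}

\end{document}
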